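\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Strong self-rotation squeezing in $^{87}$Rb vapor with a pump of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the zero-frequency quantum noise of polarization self-rotation on the full D1 line of $^{87}$Rb, for a weak, far-detuned pump and no magnetic field. We show that the pump mode decouples from all other modes. The squeezing seen with the pump as local oscillator is therefore independent of power, beam profile, diffraction, pulse shape and transverse atomic motion. A single beam reaches a variance $2.49\,\Gamma/\delta$, or $-17.6$~dB, where $\Gamma$ is the natural linewidth and $\delta$ the excited-state hyperfine splitting. No chain of cells and wave plates can improve this by more than $0.63$~dB. A repumper removes the floor: the variance is then at most about $441/d$ at large optical depth $d$, or $-23.5$~dB at $d=10^5$. These results are theoretical. They include spontaneous emission and spin noise, and neglect collisional and wall relaxation.
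\end{abstract}

\section{Introduction}
Squeezed light near an alkali resonance is a resource for atomic sensors and quantum memories \cite{memory}. One of the simplest ways to make it is polarization self-rotation (PSR), in which a linearly polarized beam crosses a vapor cell and squeezes the vacuum of the other polarization \cite{matsko,ries}. With this method Agha, Messin and Grangier observed $-1.4$~dB on the D1 line of $^{87}$Rb, and $-1$~dB with a pulsed pump \cite{agha}. Later experiments reached about $-3$~dB \cite{barreiro,wang}.

\medskip Two obstacles have been identified. The first is atomic noise, which was analyzed for the four-level X-system \cite{josse,hsu} and computed numerically for plane waves in multilevel atoms \cite{lezama,mikhailov}. The second is spatial: a nonuniform pump reshapes itself and mixes the squeezed mode with noisy ones \cite{ho,zhang}. The strongest single-pass vapor source that we know of uses a different arrangement. B{\ae}rentsen \textit{et al.} generated $-11.5$~dB, and detected $-8.5$~dB, near the Larmor frequency of an oriented spin \cite{baerentsen}. They needed a top-hat beam to reduce the noise due to atomic motion, and such sources have so far degraded near zero frequency \cite{jia}. Squeezing that grows with optical depth is predicted for spin oscillators, for double-pass Faraday rotation \cite{sherson} and for population trapping \cite{chuang}, in models with uniform coupling or plane waves.

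\medskip In this paper we find a regime of PSR in which the spatial obstacle is absent and the atomic noise can be calculated in closed form. We first reduce the three-dimensional problem to two quadratures. We then obtain the best squeezing from one beam, with a nearly matching bound. Finally we show that, with a repumper, the variance falls as $1/d$. This scaling is familiar from uniformly coupled spin oscillators. Here it holds for a diffracting beam of any shape, with moving atoms and the complete level scheme, at zero frequency and zero field. We report no experiment or simulation.

\medskip The mechanism is the shear of Ref.~\cite{matsko}: ellipticity fluctuations are converted into rotations of the polarization. In a Kerr medium the shear is proportional to the local intensity, so different parts of the beam are squeezed along different axes. Under weak optical pumping, however, the atomic steady state does not depend on intensity \cite{taich}. Intensity only sets the rate at which the atom evolves. We show that this property extends to the zero-frequency quantum noise of a propagating beam.

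\medskip The remaining noise is that of the spin. Scattering damps the spin at a rate proportional to $\Gamma/\Delta^2$, where $\Delta$ is the detuning. The tensor light shift \cite{happer} makes it precess at a rate proportional to $\delta/\Delta^2$. Since $\delta/\Gamma\approx142$, nearly all the spin noise is moved away from zero frequency, at any detuning and any power. That both excited hyperfine levels matter for PSR was found numerically by Mikhailov \textit{et al.} \cite{mikhailov}.

\section{Theory}
The pump travels along $z$ and is polarized along $x$. We make four assumptions.
\begin{enumerate}
\item The atoms are dilute and independent. The $y$-polarized field is described by the usual linearized theory of quantum fluctuations \cite{lezama}.
\item The pump is weak, and its envelope slow, enough that the excited state can be eliminated and coherences between the two ground levels dropped.
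\item There is no magnetic field, and the ground state relaxes only through light. Doppler shifts are negligible compared with the detunings.
\item The density $n$ is uniform across the beam. Atoms may move transversely in any way that is independent of their spin. Their displacement along $z$ is neglected.
\end{enumerate}

Both the ground and the excited manifolds consist of a spin $1/2$, with Pauli operators $\sigma_i$, and a nuclear spin $3/2$. Let $\Pi_F$ project on $F=1,2$, and let $\Delta_{FF'}$ be the pump detuning from $F\to F'$. The amplitude for scattering polarization $j$ into $i$ is
\begin{equation}
T_{ij}=\frac13\sum_{F,F'}t_{FF'}\,\sigma_i\Pi_{F'}\sigma_j\Pi_F,\qquad
t_{FF'}=\frac{-i\Gamma}{\Delta_{FF'}+i\Gamma/2}. \label{T}
\end{equation}
An outgoing channel $\mu$ is a polarization together with a frequency (elastic, Stokes or anti-Stokes). We write $\tau_{\mu j}$ for the corresponding part of $T_{ij}$, and reserve $\mu=x,y,z$ for the elastic channels. Since $|t|^2=-2\re t$, the optical theorem reads
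\begin{equation}
\tau_{ij}+\tau_{ji}^\dagger+\sum_\mu\tau_{\mu i}^\dagger\tau_{\mu j}=0. \label{opt}
\end{equation}
Let $|E|^2$ be the photon flux density and $A_0=3\lambda^2/8\pi$. In retarded time, the atoms and the field obey
\begin{gather}
\dot\rho=K\rho+\rho K^\dagger+\sum_\mu J_\mu\rho J_\mu^\dagger,\quad
K=A_0\sum_{ij}E_i^*\tau_{ij}E_j,\quad J_\mu=\sqrt{A_0}\sum_j\tau_{\mu j}E_j, \label{me}\\
\partial_zE_i=\frac{i}{2k}\nabla_\perp^2E_i+nA_0\sum_j\av{\tau_{ij}}E_j. \label{prop}
\end{gather}
We measure length by $\zeta=A_0\int n\,dz$. The optical depth is $d=(\lambda^2/2\pi)\int n\,dz=4\zeta/3$.

Let $\mathcal L$ be the generator of Eq.~(\ref{me}) for $E_y=0$ and $A_0|E_x|^2=1$. Its jump operators are $L_\mu=\tau_{\mu x}$. We check below that it has a unique stationary state $\rho$ and that its other modes decay exponentially, with some rate $\gamma>0$. The atoms start in $\rho$, and $\av{\cdot}$ refers to this state. By symmetry about $x$, $\av{\tau_{yx}}=0$, and $E_y$ does not affect the pump to first order.

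\medskip\noindent\textbf{Reduction to the pump mode.}
Let $f=E_x/\|E_x\|$, with the norm taken over the transverse plane and time. Homodyne detection with the transmitted pump measures the quadratures $X=b+b^\dagger$ and $Y=-i(b-b^\dagger)$ of $b=\int f^*E_y\,d^2r\,dt$. They describe rotation and ellipticity, respectively. Let $\Sigma$ be their covariance matrix, equal to the identity for vacuum, and let $V$ be its smaller eigenvalue. Our first result is that
\begin{equation}
\frac{d\Sigma}{d\zeta}=M\Sigma+\Sigma M^T+D,\qquad \Sigma(0)=1, \label{lyap}
\end{equation}
where the $2\times2$ matrices $M$ and $D$ depend only on the amplitudes $\tau$. The error in $\Sigma$ is $O(\eta)$, with
\begin{equation}
\eta^2=\sup_z\ \frac{\sum_j\min(\Theta_j,1/\gamma)}{\sum_j\Theta_j}.
\end{equation}
Here $\Theta_j=A_0\int|E_x(\mathbf r_j(t),t)|^2dt$ is the fluence received by atom $j$. The sums run over a thin slice and are averaged over trajectories. For a given beam, $\eta\to0$ as the measurement time grows, which is the zero-frequency limit.

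To derive this, note first that every atom stays in $\rho$ whatever intensity it sees. The refractive index is thus uniform, and $f$ diffracts freely, up to a uniform phase.

Next, give atom $j$ the clock $\theta=A_0\int^t|E_x(\mathbf r_j,t')|^2dt'$. On this clock, Eq.~(\ref{me}) involves the field only through $\epsilon=E_y/E_x$. The linear response of $\av{\tau_{yx}}$ to $\epsilon$ is therefore a convolution in $\theta$, with one exponentially decaying, real-linear kernel $\mathsf R$ for all atoms. The normally ordered fluorescence correlation is another such kernel, $\mathsf N$.

Define $(W_jE_y)(\theta)=E_y/E_x$, evaluated at atom $j$, for $0\le\theta\le\Theta_j$. Then
\[
\|W_jE_y\|^2=A_0\int|E_y(\mathbf r_j(t),t)|^2dt,
\]
where the integral is over the times at which the atom is lit. The density is uniform, so summing over a slice gives $d\zeta$ times the squared norm of $E_y$ on the illuminated region. Hence $W=d\zeta^{-1/2}\bigoplus_jW_j$ satisfies $\|W\|\le1$ and $W^\dagger Wf=f$. The adjoint $W_j^\dagger$ converts the response of atom $j$ into the field that it radiates. Apart from diffraction, the field has drift $\av{\tau_{yy}}+W^\dagger\mathsf RW$ and normally ordered source $W^\dagger\mathsf NW$ per unit $\zeta$. By Young's inequality both are bounded, independently of the beam.

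Now $W_jf$ is constant on $[0,\Theta_j]$. On a constant, convolution with either kernel or its transpose is multiplication by the integral of that kernel, up to an end effect of squared norm $O(\min(\Theta_j,1/\gamma))$. The transposed drift and the source therefore map the plane spanned by $f$ and $if$ into itself, up to $O(\eta)$. Diffraction is unitary and carries this plane along. Duhamel's formula for the adjoint propagation then gives
\[
d(\Sigma-1)/d\zeta=M(\Sigma-1)+(\Sigma-1)M^T+N,
\]
with an error $O(\eta)$ in $\Sigma$ at any fixed $\zeta$. Here $M$ is the static response of one atom, taken relative to the pump phase, and $N=\int\mathsf N\,d\theta$. This is Eq.~(\ref{lyap}), with $D=N-M-M^T$.

\medskip\noindent\textbf{The coefficients.}
For the quadrature $X\cos\varphi+Y\sin\varphi$, define Hermitian operators $O_\varphi$ and $G_\varphi$ by
\begin{equation}
O_\varphi=e^{-i\varphi}L_y+e^{i\varphi}L_y^\dagger,\qquad
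\mathcal L^\dagger G_\varphi=-O_\varphi,\qquad\av{G_\varphi}=0.
\end{equation}
The labels $X$ and $Y$ stand for $\varphi=0$ and $\pi/2$. We have $M_{\varphi X}=\re Z_\varphi$ and $M_{\varphi Y}=-\im Z_\varphi$, where
\begin{equation}
Z_\varphi=\av{[G_\varphi,L_y]^\dagger}+\sum_\mu\av{[G_\varphi,L_\mu]^\dagger\tau_{\mu y}}
+e^{-i\varphi}\big(\av{\tau_{yy}}-i\im\av{\tau_{xx}}\big). \label{Z}
\end{equation}
The noise is the quadratic form
\begin{equation}
D_{\varphi\varphi}=\sum_\mu\av{B_\mu^{\varphi\dagger}B_\mu^\varphi},\qquad
B_\mu^\varphi=[G_\varphi,L_\mu]-e^{i\varphi}\tau_{\mu y}. \label{D}
\end{equation}

To obtain Eq.~(\ref{Z}), perturb $\mathcal L$ by a constant $\epsilon$. Stationarity shows that $\av O$ changes by the mean of the change in $\mathcal L^\dagger G$, which is
\[
\epsilon\,\Big\langle G\tau_{xy}+L_y^\dagger G+\sum_\mu L_\mu^\dagger G\tau_{\mu y}\Big\rangle+\text{c.c.}
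\]
Eliminating $\tau_{xy}$ by Eq.~(\ref{opt}) gives the first two terms of $Z_\varphi$. The last term is linear propagation relative to the pump phase.

For Eq.~(\ref{D}), the quantum regression theorem gives $N_{\varphi\varphi}=4\re(e^{-i\varphi}\av{GL_y})$. Every Lindblad generator satisfies
\begin{equation}
\sum_\mu[A,L_\mu]^\dagger[A,L_\mu]=\mathcal L^\dagger(A^\dagger A)-A^\dagger\mathcal L^\dagger A-(\mathcal L^\dagger A^\dagger)A. \label{carre}
\end{equation}
For $A=G$ the mean of the right side is $\av{GO+OG}$. Hence
\[
N_{\varphi\varphi}=\sum_\mu\av{[G,L_\mu]^\dagger[G,L_\mu]}+2\re\big(e^{-i\varphi}\av{[G,L_y]}\big).
\]
Subtracting $2M_{\varphi\varphi}=2\re(e^{i\varphi}Z_\varphi)$ and using Eq.~(\ref{opt}) completes the square.

\medskip\noindent\textbf{The X-system.}
Without hyperfine structure the nucleus decouples, and $\tau_{ij}=c\,\sigma_i\sigma_j$ with $c=t/3$. Then $L_y=-ic\sigma_z$ and $\mathcal L^\dagger\sigma_z=-2|c|^2\sigma_z$. Writing $O_\varphi=o_\varphi\sigma_z$, we find $N_{\varphi\varphi}=o_\varphi^2/|c|^2\ge0$. Thus $V\ge1$ at every detuning and optical depth, in agreement with Refs.~\cite{josse,hsu}. In this regime the D1 line squeezes because it differs from an X-system.

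\medskip\noindent\textbf{A single beam on the D1 line.}
Put $\Delta_F=\Delta_{FF}$ and
\[
h_F=\frac{\Gamma}{3\Delta_F},\qquad w_F=\frac{\delta}{2\Delta_F},\qquad
\kappa=\frac{h_F}{w_F}=\frac{2\Gamma}{3\delta},\qquad r=\frac{\Delta_1}{\Delta_2}.
\]
We take $\Gamma\ll\delta\ll|\Delta_F|$, with $r$ bounded and away from $0$, $-1/3$ and $\pm\sqrt5$. We write $h$ and $w$ for the orders of $|h_F|$ and $|w_F|$. The sign $\simeq$ denotes equality up to a relative error $O(w+\kappa)$. We will show that the shear $g=M_{XY}$ and the noise are
\begin{equation}
g\simeq-h_2\frac{(1+3r)(5-r^2)}{r(5+3r^2)},\qquad
D_{XX}\simeq\frac{2\kappa^2q(r)}{5+3r^2},\qquad
D_{YY}\simeq\frac{16h_2^2}{5+3r^2}, \label{coef}
\end{equation}
where $q(r)=\frac{554}{9}+4r+18r^2$. The other entries are
\begin{equation}
M_{YX}=0,\qquad M_{XX},M_{YY}=O(h^2),\qquad D_{XY}=O\big((w+\kappa)\kappa h\big). \label{rest}
\end{equation}

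\emph{Amplitudes.} The projection theorem gives $\Pi_F\sigma_j\Pi_F=s_FF_j\Pi_F$, with $s_2=-s_1=1/2$. Equation (\ref{T}) then becomes, exactly,
\begin{equation}
T_{ij}\Pi_F=c_F\,\sigma_i(\sigma_j+\tilde w_FF_j)\Pi_F,\qquad
c_F=\frac{t_{F,3-F}}{3},\qquad\tilde w_F=\frac{\delta}{2\Delta_F+i\Gamma}. \label{amp}
\end{equation}
Here $c_F\simeq-ih_F$, $\re c_F=O(h^2)$ and $\tilde w_F=w_F(1+O(h))$. On level $F$,
\begin{equation}
\tau_{xx}=c_F(1+s_F\tilde w_FF_x^2),\qquad
\tau_{yx}=c_Fs_F(-iF_z+\tilde w_FF_yF_x). \label{el}
\end{equation}
It follows that $\mathcal L^\dagger=i[H,\cdot]+O(h^2)$, where $H\simeq s_Fh_Fw_FF_x^2$ is the tensor light shift.

\emph{Populations.} We quantize along $x$. By axial symmetry, the populations $p_{Fm}$ obey closed rate equations. Let $P^\pm_{Fm}=(1\pm s_Fm)/2$ be the probability of electron spin up or down. Equation (\ref{amp}) gives the rate from $(F,m)$ to $(F'',m\mp1)$ as
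\begin{equation}
2|c_F|^2\,|1\pm\tilde w_Fm|^2\,P^\pm_{Fm}P^\mp_{F'',m\mp1}. \label{rates}
\end{equation}
Transitions at fixed $m$ are smaller by $O(w^2)$. The stationary solution is
\begin{equation}
p_{Fm}\propto|c_F|^{-2}\big(1-2\bar wm^2+O(w^2)\big),\qquad\bar w=(w_1+3w_2)/4. \label{pop}
\end{equation}
To check this, set $|c_F|^2p_{Fm}=1-2\bar wm^2$ and work to first order. The upward and downward fluxes between $m$ and $m+1$ are then equal. Their values are $I_{\pm1/2}=2$ and $I_{\pm3/2}=2-4(w_1+w_2)$. The loss of each state, $2(1-2\bar wm^2+2s_Fw_Fm^2)$, equals its gain, $I_{m+1/2}P^-_{Fm}+I_{m-1/2}P^+_{Fm}$. At leading order the population per state is $p_2=1/(5+3r^2)$ in $F=2$, and $p_1=r^2p_2$ in $F=1$.

Since $\rho$ has full rank, Eq.~(\ref{carre}) shows that any undamped eigenoperator of $\mathcal L^\dagger$ commutes with every $L_\mu$. At leading order in $w$, the elastic channels contain $F_y$ and $F_z$, and the Raman channels connect the two levels. Only multiples of the identity commute with all of these, and this persists for small $w$. All other modes therefore decay, as assumed above.

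\emph{The operators $G$.} The operators $O_\varphi$ change $m$ by $\pm1$, and $\mathcal L^\dagger$ preserves this sector. On it, $i[H,\cdot]$ has an inverse of norm $O(1/hw)$, because $m^2-(m+1)^2$ never vanishes for integer $m$. We can thus invert $\mathcal L^\dagger$ by a Neumann series in $h/w=O(\kappa)$. Equation (\ref{el}) gives $O_X\simeq-2s_Fh_FF_z$ and $O_Y=-i[H,F_z]+O(h^2)$. Therefore
\begin{equation}
\av{m|G_X|m'}\simeq\frac{2}{w_F}\,\frac{\av{m|F_z|m'}}{i(m^2-m'^2)},\qquad G_Y=F_z+O(\kappa). \label{G}
\end{equation}

\emph{Drift.} The first term of Eq.~(\ref{Z}) gives
\begin{equation}
g\simeq\im\Tr\big([\rho,G_X]L_y\big)\simeq
2\kappa\sum_Fs_F\sum_{|m-m'|=1}|\av{m|F_z|m'}|^2\,\frac{p_{Fm}-p_{Fm'}}{m^2-m'^2}. \label{g}
\end{equation}
The other two terms contribute $O(\kappa h)$ and $O(hw^2)$. The trace of $F_z^2$ is $10$ in $F=2$ and $2$ in $F=1$. With Eq.~(\ref{pop}) we get $g\simeq-4\kappa\bar w(5p_2-p_1)$, as stated.

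A real $\epsilon$ merely rotates the pump about $z$. Hence $M_{YX}=0$ and $M_{XX}=\re\av{\tau_{xx}}=O(h^2)$, exactly. For $M_{YY}$, we use $[F_z,\tau_{yx}]=i(\tau_{yy}-\tau_{xx})$ and $[\rho,G_Y-F_z]=O(w\kappa)$. Every term of Eq.~(\ref{Z}) then contributes $O(h^2)$.

\emph{Ellipticity noise.} The amplitudes transform as a tensor under rotations. For the three outgoing polarizations at each frequency, this gives
\[
B^Y=(i\tau_{yx},\,-i\tau_{xx},\,0)+O(\kappa h).
\]
The quantity $y_0=p_Fh_F^2$ is the same for all eight ground states, so $D_{YY}\simeq16y_0$. At leading order $\tau_{xx}$ is a scalar on each level, and $B^X$ has no $x$-polarized part. The leading term of $D_{XY}$ is then the trace of a commutator, which vanishes. This proves Eq.~(\ref{rest}).

\emph{Rotation noise.} Equations (\ref{D}) and (\ref{amp}) give
\[
D_{XX}\simeq y_0\big(\|[G_X,\sigma_y]\|^2+\|[G_X,\sigma_z]\|^2\big)
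\]
in the Hilbert--Schmidt norm. This sum is invariant under rotations about $x$. After such a rotation, $G_X\simeq G^++G^{+\dagger}$, where
\[
G^+|F,m\rangle=a_F\frac{\sqrt{F(F+1)-m(m+1)}}{2m+1}\,|F,m+1\rangle,\qquad a_F=1/w_F.
\]
We pass to the electron--nucleus basis using
\begin{align*}
|2,m\rangle&=\sqrt{P^+_{2m}}\,|{+},m-\tfrac12\rangle+\sqrt{P^-_{2m}}\,|{-},m+\tfrac12\rangle,\\
|1,m\rangle&=-\sqrt{P^-_{2m}}\,|{+},m-\tfrac12\rangle+\sqrt{P^+_{2m}}\,|{-},m+\tfrac12\rangle.
\end{align*}
For each pair of nuclear states, $G^+$ is a $2\times2$ electron matrix $A$. It contributes $4(|A_{++}-A_{--}|^2+|A_{+-}|^2+|A_{-+}|^2)$ to the sum. The nonzero entries are:
\[
\begin{array}{lll}
\text{entry}&\text{nuclear transition}&\text{value}\\ \hline
A_{++}-A_{--}&-\frac12\to\frac12&3a_2+a_1\\
A_{++}-A_{--}&-\frac32\to-\frac12,\ \ \frac12\to\frac32&-(a_2+3a_1)/(2\sqrt3)\\
A_{+-}&\pm\frac12\to\pm\frac12&\pm(3a_2-a_1)/2\\
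A_{+-}&\pm\frac32\to\pm\frac32&\pm a_2/3\\
A_{-+}&-\frac12\to\frac32,\ \ -\frac32\to\frac12&\pm\sqrt3\,(a_2-a_1)/2
\end{array}
\]
Their total is
\[
4(3a_2+a_1)^2+\tfrac23(a_2+3a_1)^2+2(3a_2-a_1)^2+\tfrac89a_2^2+6(a_2-a_1)^2=a_2^2\,q(r).
\]
The adjoint $G^{+\dagger}$ contributes the same amount, and there is no cross term. This completes Eq.~(\ref{coef}).

\medskip\noindent\textbf{The squeezing and its limit.}
Put $S=g\zeta$, $u=D_{XX}\zeta$ and $\ell=D_{YY}\zeta$. If we keep only the entries in Eq.~(\ref{coef}), the solution of Eq.~(\ref{lyap}) is
\begin{equation}
\Sigma=\begin{pmatrix}1+u+S^2(1+\ell/3)&S(1+\ell/2)\\S(1+\ell/2)&1+\ell\end{pmatrix}. \label{Sigma}
\end{equation}
Its determinant is $(1+u)(1+\ell)+S^2(\ell/3+\ell^2/12)$. Dividing by the large eigenvalue gives
\begin{equation}
V\approx\frac{1+D_{XX}\zeta}{g^2\zeta^2}+\frac{D_{YY}\zeta}{3}. \label{V}
\end{equation}
When the right side is small, the relative error is $O(w+\kappa+V)$.

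The omitted entries do not spoil the cancellation behind Eq.~(\ref{V}). As a quadratic form, $D$ equals its diagonal part up to a factor $1+O(w+\kappa)$. For the damping, note that
\[
e^{M^T\xi}v=\big(e^{M_{XX}\xi}v_1,\ e^{M_{YY}\xi}(v_2+g\psi v_1)\big),\qquad
\psi=\int_0^\xi e^{(M_{XX}-M_{YY})\xi'}d\xi'.
\]
Use $\psi$ as the length variable. Then $v^T\Sigma v$ is the same sum and integral of squares as without damping, with each weight and the total length changed by a factor $1+O(h^2\zeta)$. Finally, $h^2\zeta=O(\ell)=O(V)$.

For $w^2\ll\kappa$, the $1$ in Eq.~(\ref{V}) is negligible at the best length. The minimum is then
\begin{equation}
V_*=\frac{2}{\sqrt3}\frac{\sqrt{D_{XX}D_{YY}}}{|g|}
=\sqrt{\frac{512\,q(r)}{27}}\;\left|\frac{r}{(1+3r)(5-r^2)}\right|\frac\Gamma\delta, \label{Vstar}
\end{equation}
with relative error $O(w+\kappa+w^2/\kappa)$. Far from all four transitions $r\to1$, and
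\begin{equation}
V_*=2.49\,\Gamma/\delta\approx0.0175\qquad(-17.6\ \text{dB}).
\end{equation}
This is reached at $d\approx22\Delta^2/\Gamma\delta$. Equation (\ref{Vstar}) suggests that closer tunings do better, for example $-20.7$~dB at $r=1/3$. In $^{87}$Rb, however, $w_1\approx0.14$ there, so that figure is only a leading-order estimate.

One cell is nearly optimal. Let
\[
v_0=\big(1-C(w+\kappa)\big)\sqrt{D_{XX}D_{YY}}/|g|,
\]
with a sufficiently large constant $C$. By Eqs.~(\ref{coef}) and (\ref{rest}), the matrix $D+v_0(M+M^T)$ is positive. It is also the source term in the equation for $\Sigma-v_0$. Hence $\Sigma\ge v_0$ is preserved through any length of vapor. It is preserved as well by loss, and by wave plates with axes along $x$ and $y$, which rotate $\Sigma$. At a given detuning, no chain of these elements can therefore improve on Eq.~(\ref{Vstar}) by more than the factor $2/\sqrt3$, to leading order.

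\medskip\noindent\textbf{Removing the floor.}
The floor arises because a far-detuned pump aligns the atoms only to order $w$. We now add an $x$-polarized repumper that excites only $F=1\to F'=2$. We take it to be much faster than the scattering of the pump, and neglect its effect on $F=2$. In the limit $\Delta_2\to\infty$ at fixed $d$, we show that
\begin{equation}
V\le\left[\frac{441}{d}+24\Big(\frac{\delta}{\Gamma d}\Big)^2\right]\big(1+O(\kappa)\big). \label{rep}
\end{equation}
The bracket corresponds to $-13$~dB at $d=10^4$, $-18$~dB at $3\times10^4$ and $-23.5$~dB at $10^5$.

Each Raman jump to $F=1$ is now followed at once by a fixed, axially symmetric map back to $F=2$. Including its Kraus operators in $\tau_{\mu j}$ preserves Eq.~(\ref{opt}). The fluence is still the only clock, so Eqs.~(\ref{lyap})--(\ref{D}) remain valid. The arguments for the decay of the modes and for Eq.~(\ref{G}) are unchanged.

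From Eq.~(\ref{T}), the excited states decay as follows, with the signs of $m$ summed:
\[
\begin{array}{c|ccccc}
&(2,0)&(2,\pm1)&(2,\pm2)&(1,0)&(1,\pm1)\\ \hline
F'=2,\ m=0&0&1/2&0&1/3&1/6\\
F'=2,\ |m|=1&1/4&1/12&1/6&1/4&1/4
\end{array}
\]
Summing over repeated cycles, an atom in $(1,0)$ ends in $|m|=0,1,2$ with probabilities $(3,28,2)/33$. An atom in $(1,\pm1)$ does so with probabilities $(12,13,8)/33$.

Write $\pi_m=p_{2m}$, and use Eq.~(\ref{rates}) at $w=0$, in units of $h_2^2$. The fluxes into $(1,0)$ and $(1,\pm1)$ are $\phi_0=3\pi_1/2$ and $\phi_1=\pi_0/2+3\pi_2$. The balance equations are
\[
2\pi_0=\tfrac32\pi_1+\frac{3\phi_0+12\phi_1}{33},\qquad
4\pi_2=\pi_1+\frac{2\phi_0+8\phi_1}{33}.
\]
Their solution is $(\pi_0,\pi_1,\pi_2)=(9,8,3)/31$, so the alignment is now of order one. Equation (\ref{g}) gives
\[
g\simeq-\kappa\big[6(\pi_0-\pi_1)+\tfrac43(\pi_1-\pi_2)\big]=-\tfrac{38}{93}\kappa.
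\]

We bound the noise without having to know how the repumper transfers coherence. At leading order the $x$-polarized jump is a scalar and drops out. The other jumps satisfy $\sum L_\mu^\dagger L_\mu=2h_2^2$ and, by stationarity, $\sum L_\mu\rho L_\mu^\dagger=2h_2^2\rho$. Therefore, to leading order,
\[
D_{XX}\le2\sum_\mu\av{L_\mu^\dagger G_X^2L_\mu+G_XL_\mu^\dagger L_\mu G_X}=8h_2^2\av{G_X^2}.
\]
By Eq.~(\ref{G}), the diagonal of $w_2^2G_X^2$ is $12$, $58/9$ and $4/9$ for $|m|=0,1,2$. Thus $D_{XX}\le8\cdot\frac{1924}{279}\kappa^2$, up to the same relative error.

All other entries of $M$ and $D$ vanish as $\Delta_2\to\infty$. For the $Y$ rows this holds because $G_Y$ is bounded and $\tau=O(h)$. For $M_{XX}$, the anti-Hermitian part of $L_y$ is $O(hw)$, so $\re\av{[G_X,L_y]}=O(h)$. Equation (\ref{Sigma}) therefore holds with $\ell=0$. Evaluating it on the vector $(1,-S)$ gives $V\le(1+u)/(1+S^2)$. With $\zeta=3d/4$, this is Eq.~(\ref{rep}).

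\medskip\noindent\textbf{Pulses and practical conditions.}
The pump envelope enters only through $\eta$. A pulsed pump thus gives the same squeezing as a continuous one, even when their peak powers differ. This goes beyond the expectation of Ref.~\cite{agha}, which rested on equal peak powers. The statement concerns the temporal mode of the local oscillator. That mode may be one pulse if the pulse delivers enough fluence, and must otherwise be a train. We make no claim for an isolated 200~ns pulse.

The most demanding assumption is that light dominates ground-state relaxation. This is what sets the required power in practice, and the following orders of magnitude are not part of the derivation. A 7.5~cm cell at $4\times10^{12}$~cm$^{-3}$ has $d=3\times10^4$ and a spin-exchange rate of a few $10^3$~s$^{-1}$. A 140~mW pump over $0.1$~mm$^2$, detuned by 10~GHz, gives a scattering rate $3h^2A_0|E_x|^2\approx5\times10^4$~s$^{-1}$. The repumped scheme therefore looks plausible in a narrow coated channel. The single-beam optimum is harder to reach, since it needs $d\approx2\times10^6$ at a detuning of 20~GHz. In both cases the output is mixed and strongly antisqueezed, and losses after the vapor must be added.

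\section{Conclusion}
For weak optical pumping without other relaxation, we have shown that zero-frequency PSR squeezing in the pump mode is independent of the shape and power of the pump, and of transverse atomic motion. On the $^{87}$Rb D1 line, one far-detuned beam gives $-17.6$~dB, within $0.63$~dB of the best that any chain of cells and wave plates allows. With a repumper, the variance falls at least as fast as $1/d$. These levels are predictions. They exceed the squeezing observed by PSR, and also the $-11.5$~dB generated by a spin oscillator, and they remain to be tested.

\end{document}
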